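\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{corollary}[defin]{Corollary}
\theoremstyle{definition}
\newtheorem{protocol}[defin]{Protocol}

\title{One Lost Message Makes Agreement Polylogarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aaronson (2005) proved that two Bayesians with a common prior can bring their estimates within $\epsilon$ of each other, except with probability $\delta$, by exchanging $O(1/(\delta\epsilon^2))$ bits. His lower bound was $\Omega(\log(1/\epsilon))$, and he asked whether the upper bound is tight. We show that for every common prior and every fixed $\delta$, $\tilde O(\log^2(1/\epsilon))$ bits suffice, provided that one message of random bits travels over a channel that usually loses it. The same bound holds over a reliable channel if one agent may secretly stop listening. In the ordinary noiseless model, it holds for every prior under which one agent always has some fixed, arbitrarily small chance of seeing the other's signal. The logarithmic lower bound applies in all three settings, so in each of them the complexity of agreement is polylogarithmic. We do not resolve the question for worst-case priors in the noiseless model.
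\end{abstract}

\section{Introduction}\label{sec:intro}

Two physicians, Alice and Bob, want to estimate the chance that a treatment will work. Alice has examined the patient, and Bob has read the laboratory results. They start from the same prior and reason correctly. Neither has time to recount everything, but they would like to leave with nearly the same number in mind. How much longer must they talk for each additional digit of agreement?

Aumann \cite{aum76} showed that their estimates coincide if they are common knowledge, and Geanakoplos and Polemarchakis \cite{gp82} showed that repeatedly announcing the estimates eventually makes them equal. Aaronson \cite{aar05} gave a quantitative version: $O(1/(\delta\epsilon^2))$ bits bring the estimates within $\epsilon$ with probability $1-\delta$, however large the signals are. Under this bound, each additional digit makes the conversation a hundred times longer. His lower bound of $\Omega(\log(1/\epsilon))$ charges only a few bits per digit. He left the exponential gap between the two as an open problem.

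The difficulty is that every informative message moves its recipient. When Alice states her estimate, Bob may infer something from it and change his own. When he states his new estimate, the same happens to her. What they need is a way for Bob to change his mind while Alice's stays fixed.

We show that a little doubt about \emph{what Alice has heard} provides such a way. Before the conversation, Bob mails Alice a page of coin tosses. The letter will probably be lost, and Bob will not know whether it was. Although the letter says nothing about the patient, it lets Alice and Bob agree with polylogarithmically many bits on every prior.

\subsection{Overview of approach and results}

Section~\ref{sec:main} proves our main result: \textbf{with one lossy message, $\tilde O(\log^2(1/\epsilon))$ bits suffice for agreement on every information structure} (Theorem~\ref{thm:main}). The signals may be correlated arbitrarily, and both agents end with their exact Bayesian expectations.

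The protocol begins with an ordinary conversation, which ends with Alice announcing her estimate. Bob then keeps talking, but encrypts his messages with the contents of the letter. If Alice did not receive it, she learns nothing further, and she replies with coin tosses. Bob chooses questions whose honest answers would also look like coin tosses, so he cannot tell which case he is in. His estimate is therefore a mixture of his old estimate and the one he would hold if the answers were honest. The second component performs a random walk. Once it has moved well past Alice's number, one last encrypted instruction adjusts its weight so that the mixture lands on that number.

For this to work, the walk must travel much farther than the gap between the two estimates. The main technical step is to reach such a position on an arbitrary prior. We show that after one short message from Bob, the gap is typically no larger, up to a constant factor, than the effect that one particular bit from Alice would have on him (Lemma~\ref{lem:leverage}). We then iterate, and stop at a round whose effect on Bob is small compared with that of the rounds still to come (Lemma~\ref{lem:stop}).

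Section~\ref{sec:other} gives \textbf{the same bound without any lost message} in two settings. In the first, Alice may secretly stop listening. The second is the ordinary noiseless model with private coins, for priors under which Alice might have seen Bob's signal. Section~\ref{sec:discussion} describes the part of Aaronson's question that remains open.

\subsection{Related Work}

The closest work is Aaronson's \cite{aar05}. We use his notion of agreement, as well as his idea of stopping at a round in which the estimates move little. He compares one round's movement with a fixed total budget. We compare it with the movement remaining on the same sample path, which is why a logarithm appears. We know of no published improvement to the exponent in his bound. Later work has relaxed Bayesian rationality to calibration \cite{cggr24}, and has asked when agreement aggregates information or supports good decisions \cite{ks22,behr26}.

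Lost messages are best known as an obstacle to common knowledge, as in Rubinstein's electronic mail game \cite{rub89}. They are also known to be useful. Noise can improve the equilibria of communication games \cite{mye91,bbk07}. A message whose fate is hidden from its sender is Rabin's oblivious transfer \cite{rab81}, and many such transfers permit general secure computation \cite{kil88}. Our protocol uses a single transfer and a one-time pad \cite{sha49}.

Several other ingredients have classical precedents. The proof of Lemma~\ref{lem:leverage} is an exhaustion argument in the style of Nikishin \cite{nik70}. Asking questions whose answers are nearly unbiased is the principle behind posterior matching \cite{hor63,sf11}. Proposition~\ref{prop:mart} collects elementary martingale estimates in the tradition of \cite{hoe63,bg70}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Information Structures}

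An \emph{information structure} is a triple $(X,Y,F)$ of random variables on a finite probability space, with $F\in[0,1]$. Alice observes the signal $X$, Bob observes the signal $Y$, and both want to estimate $F$. The joint distribution is their common prior. We discard signal values of probability zero. Conditioning on an event of positive probability gives another information structure.

\subsection{Agreement Protocols}

A \emph{protocol} fixes a schedule of messages of prescribed lengths. Each message is a function of the sender's signal, the sender's private coins, and whatever the sender has received. The protocol is known to both agents and may depend on the information structure. Its \emph{length} is the total number of bits sent. An agent's \emph{expectation} is the conditional expectation of $F$ given that agent's signal, coins, and everything the agent has received.

\begin{defin}[\cite{aar05}]
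Alice and Bob \emph{$(\epsilon,\delta)$-agree} if their final expectations differ by more than $\epsilon$ with probability at most $\delta$.
\end{defin}

The probability is over the prior and all randomness in the protocol. In the \emph{noiseless model}, every message arrives. Our main theorem makes one exception.

\begin{defin}[$p$-letter]
A \emph{$p$-letter} is a message from Bob that reaches Alice with probability $p$, independently of everything else. Otherwise it is lost, and she receives nothing. Bob is not told which happened. The letter counts toward the length of the protocol.
\end{defin}

\subsection{Balanced Martingales}

All martingales below are almost surely eventually constant, and $M_\infty$ denotes the final value. Call $(M_j)_{j\ge0}$ \emph{balanced} if, given the past, $M_j$ either equals $M_{j-1}$ or takes one of two values, each with probability at least $1/4$. The \emph{gap} $\Delta_j$ is the distance between the two values, or $0$ in the first case. It is determined by the past. The \emph{variation} of the martingale is $V=\sum_j\Delta_j^2$.

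\begin{prop}\label{prop:mart}
Let $M$ be a balanced martingale with variation $V$, and let $z,s,a>0$.
\begin{enumerate}[label=(\roman*)]
\item If $M$ takes values in $[0,1]$, then $\E[V]\le 4/3$.
\item $\PP[\,|M_\infty-M_0|\ge z \text{ and } V\le s^2\,]\le 2e^{-2z^2/s^2}$.
\item If $\PP[\sqrt V\ge 60a]\ge 7/8$, then $\PP[M_j-M_0\ge a\text{ for some }j]\ge 1/20$.
\end{enumerate}
\end{prop}

The proof is in Appendix~\ref{app:prelims}.

\section{Results for a Single Lossy Message}\label{sec:main}

\subsection{Polylogarithmic Agreement}

\begin{theorem}\label{thm:main}
Let $\epsilon,\delta,p\in(0,1/2]$ and $L=\log_2\frac1{\epsilon\delta p}$. For every information structure there is a protocol with one $p$-letter and length
\[
O\left(\frac{L^2}{p^2\delta^3}\,\log^5\frac{L}{\delta p}\right)
\]
after which Alice and Bob $(\epsilon,\delta+p)$-agree. For fixed $\delta$ and $p$, as $\epsilon\to0$, the length is $O\big(\log^2(1/\epsilon)\,(\log\log(1/\epsilon))^2\big)$.
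\end{theorem}

The proof rests on two lemmas. The first bounds the disagreement by the effect that a single bit from Alice would have on Bob.

\begin{lemma}\label{lem:leverage}
Let $\ell\ge1$ be an integer and $\eta=2^{-\ell}$. For every information structure there are a $(4\ell+1)$-bit message $C=C(Y)$ and, for each value $c$ of $C$, a $\{0,1\}$-valued function $h_c$ of Alice's signal, such that
\[
\E\left[\frac{\big|\E[F\mid X,C]-\E[F\mid Y]\big|}{\big|\Cov(F,h_C(X)\mid Y)\big|+\eta}\right]\le 8 .
\]
\end{lemma}

The denominator is evaluated at Bob's actual signal. This matters, because a bound in terms of the average covariance could be due entirely to a few rare signals.

\begin{defin}[Reference conversation]
Each round has two parts. First, Bob sends the message $C$ that Lemma~\ref{lem:leverage} gives for the information structure conditioned on the transcript so far. Second, Alice sends $n=\ell+1$ bits: the bit $h_C(X)$, followed by an $\ell$-bit approximation of her current expectation, accurate to within $\eta$.
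\end{defin}

This conversation is deterministic. After round $k$, let $H_k$ be the transcript, $t_k$ the number that Alice just announced, and $A_k$ and $B_k$ the expectations of Alice and Bob. Thus $|A_k-t_k|\le\eta$. Put $D_k=|t_k-B_k|$, which is a function of $(Y,H_k)$.

We also need a slower version of the conversation, in which Alice's replies look like coin tosses to Bob.

\begin{defin}[Spelling out a bit]
Fix $\rho\in(0,1/4]$. To \emph{spell out} a bit $\beta$ known to Alice, the agents repeat the following \emph{flip} for as long as Bob is uncertain of $\beta$. Bob takes a value $b\in\{0,1\}$ to which he assigns probability $\theta\le1/2$, choosing $b=1$ in a tie. He rounds $(1/2-\theta)/(1-\theta)$ down to a multiple $q$ of $\rho$, and sends $(b,q)$. If $\beta=b$, Alice replies $1$. Otherwise she replies $1$ with probability $q$ and $0$ with probability $1-q$.
\end{defin}

We record three properties. Probabilities and covariances in this list are conditional on what Bob knows just before the flip.
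\begin{enumerate}[label=(S\arabic*)]
\item The reply $r$ equals $1$ with probability $\theta+(1-\theta)q\in[1/2-\rho,\,1/2]$. A reply of $0$ reveals $\beta$, so each flip finishes the bit with probability at least $1/2$.
\item Given $\beta$ and Bob's information, the replies are independent of $(X,F)$. Hence, once the bit is finished, Bob's posterior on $(X,F)$ is the same as if he had simply been told $\beta$.
\item We have $|\Cov(F,r)|=(1-q)|\Cov(F,\beta)|$ and $q\le1/2$. So the two possible values of Bob's next expectation differ by $|\Cov(F,r)|/\operatorname{Var}(r)\ge2|\Cov(F,\beta)|$.
\end{enumerate}

The \emph{spelled-out conversation} consists of $J$ rounds of the reference conversation, with each of Alice's bits spelled out. By (S1), Bob's expectation in it is a balanced martingale. By (S2), that expectation equals $B_k$ after round $k$, and the law of the continuation given Bob's information depends only on $(Y,H_k)$. Let $V_k$ be the variation accumulated in round $k$, and put
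\[
R_k=\sqrt{V_{k+1}+\dots+V_J}.
\]
The second lemma finds a round at which this remaining movement dwarfs the disagreement.

\begin{lemma}\label{lem:stop}
Let $\epsilon,\alpha\in(0,1/2]$ and $\Lambda\ge1$. Let $\ell$ be the least positive integer such that, with $\eta=2^{-\ell}$ and $n=\ell+1$,
\[
K:=1+\frac8\alpha+\sqrt{2\ln\frac{2n}{\alpha}}\qquad\text{satisfies}\qquad K\eta\le\frac\epsilon8 .
\]
Let $J=\lceil16nK^2\Lambda^2/\alpha\rceil$. For every information structure and every $\rho\in(0,1/4]$, there is a $k\in\{1,\dots,J\}$ such that
\[
\PP[\,D_k>\epsilon/2\ \text{ and }\ R_k<\Lambda D_k\,]\le3\alpha .
\]
\end{lemma}

We derive the theorem from these lemmas and return to their proofs afterward.

\subsection{The Protocol and Its Analysis}

Set
\[
m=\lceil50\ln(2/\delta)\rceil,\qquad \alpha=\delta/48,\qquad \Lambda=120m/p .
\]
Take $\ell,\eta,n,K,J$ from Lemma~\ref{lem:stop}, and set
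\[
N=4n+\lceil8\ln(100J)\rceil,\qquad T=JN,\qquad\rho=\frac1{4T}.
\]
Let $k$ be the round that the lemma provides for this $\rho$.

\begin{protocol}\label{prot}\
\begin{enumerate}[label=(\arabic*)]
\item \emph{The letter.} Bob sends a uniformly random key as a $p$-letter. If it is lost, Alice sets $G=0$. Otherwise she privately draws $G$ uniformly from $\{1,\dots,m\}$. Everything Bob sends in Steps 3 and 4 is added bitwise, modulo $2$, to fresh bits of the key.

\item \emph{The open conversation.} The agents run $k$ rounds of the reference conversation, ignoring the letter. Write $H=H_k$, $t=t_k$, $B=B_k$ and $D=D_k$.

\item \emph{The trials.} For each $g=1,\dots,m$, the agents hold a trial. In trial $g$, Bob plays rounds $k+1,\dots,J$ of the spelled-out conversation, starting afresh from $H$ and computing all probabilities under the hypothesis $G=g$. Let $B'$ be his running expectation under that hypothesis.

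Each round has one slot for his message $C$ and exactly $N$ slots for flips. In a flip slot he sends either the instruction ``idle'' or the position of the current bit together with $(b,q)$. Slots that he does not need are idle. If $G=g$, Alice decrypts and answers each flip as prescribed. In idle slots, and in all flip slots when $G\ne g$, she sends a fair coin toss.

The trial \emph{succeeds} as soon as $D>\epsilon/2$ and
\begin{equation}\label{eq:success}
\operatorname{sign}(t-B)\cdot(B'-B)\ \ge\ a:=2mD/p .
\end{equation}
It is abandoned if a round needs more than $N$ flips. After success or abandonment, Bob fills the remaining slots of the trial with dummy messages and idle instructions.

\item \emph{The adjustment.} Bob sends an index $g^*$ and a multiple $\lambda\in[0,1]$ of $\eta$. If no trial succeeded, he takes $g^*=1$ and $\lambda=0$. Otherwise $g^*$ is the first successful trial, and $\lambda$ is specified below. Alice answers ``yes'' with probability $1$ if $G=0$, with probability $\lambda$ if $G=g^*$, and never otherwise.
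\end{enumerate}
\end{protocol}

By (S1), every sequence of replies has positive probability under the hypothesis $G=g$. Bob's behavior is therefore well defined even when that hypothesis is false.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The variable $G$ is independent of $(X,Y,F)$, and $\PP[G\ne0]=p$. It suffices to show that, given $G=0$, the final expectations are within $\epsilon$ with probability at least $1-\delta$.

\paragraph{Alice's expectation.}
Suppose $G=0$. Each encrypted message uses fresh key bits, so it is uniform given $(X,Y,F)$ and everything Alice has seen before it. The schedule is fixed. Her view of Steps 3 and 4 is thus independent of $(X,Y,F)$. Her final expectation is $A_k$, which is within $\eta$ of $t$.

\paragraph{Bob's expectation.}
Condition on $(Y,H)$. Let $W_g$ be the probability of the replies observed in trial $g$ under $G=g$, divided by their probability under fair coin tosses. By (S1), $W_g$ is a product of at most $T$ factors in $[1-2\rho,1+2\rho]$. Hence, for every sequence of replies,
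\begin{equation}\label{eq:W}
1/2\le W_g\le2 .
\end{equation}

Suppose Bob hears ``yes,'' as he always does when $G=0$. Only the hypotheses $G=0$ and $G=g^*$ remain. Under both, the replies outside trial $g^*$ are fair coin tosses. Their posterior weights are therefore proportional to $1-p$ and $w\lambda$, where
\[
w=\frac{p\,W_{g^*}}{m}\in\Big[\frac p{2m},\,p\Big].
\]
The conditional mean of $F$ is $B$ under the first hypothesis. Under the second, it is the final value $B'$ of trial $g^*$. So Bob's expectation is
\[
\Phi(\lambda)=B+(B'-B)\,\frac{w\lambda}{1-p+w\lambda}.
\]

If $D\le\epsilon/2$, then $\lambda=0$ and the two expectations differ by at most $\epsilon/2+\eta\le\epsilon$.

If trial $g^*$ succeeded, then \eqref{eq:success} and $1-p+w\le1$ give
\[
\operatorname{sign}(t-B)\cdot(\Phi(1)-B)\ \ge\ aw\ \ge\ D .
\]
Since $\Phi(0)=B$, some $\lambda^*\in[0,1]$ has $\Phi(\lambda^*)=t$. Bob obtains $\lambda$ by rounding $\lambda^*$ down to a multiple of $\eta$. On $[0,1]$ we have $|\Phi'|\le w/(1-p)\le1$, so his expectation is within $\eta$ of $t$. It is then within $2\eta\le\epsilon$ of Alice's.

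\paragraph{Some trial succeeds.}
Call a value of $(Y,H)$ \emph{bad} if $D>\epsilon/2$ and $\PP[R_k<\Lambda D\mid Y,H]>1/8$, where the probability refers to the spelled-out conversation. By Lemma~\ref{lem:stop} and Markov's inequality, $(Y,H)$ is bad with probability at most $24\alpha=\delta/2$.

Fix a value that is not bad and has $D>\epsilon/2$. Since $\Lambda D=60a$, Proposition~\ref{prop:mart}(iii) applies to the continuation of the spelled-out conversation. That continuation reaches \eqref{eq:success} with probability at least $1/20$. By (S1), Hoeffding's inequality, and $n\le N/4$, a given round needs more than $N$ flips with probability at most
\[
\PP[\operatorname{Bin}(N,1/2)<n]\le e^{-N/8}\le\frac1{100J}.
\]
When $G=g$, trial $g$ follows this continuation until it succeeds or is abandoned. So it succeeds with probability at least $1/20-1/100=1/25$.

When $G=0$, the replies are fair coin tosses instead. By \eqref{eq:W}, each trial then succeeds with probability at least $1/50$, and the trials are independent. All of them fail with probability at most $e^{-m/50}\le\delta/2$. Together with the bad values of $(Y,H)$, this gives failure probability at most $\delta$ given $G=0$.

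\paragraph{Length.}
Each flip slot uses $O(\log T)$ bits, and the key is as long as Bob's encrypted messages. The total length is thus $O(mJN\log T)$. Write $L'=\log_2(L/(\delta p))$, and note that $L'=O(L)$. We have $n=O(L)$, $m=O(L')$ and $K^2=O(L'/\delta^2)$. It follows that
\[
J=O\Big(\frac{L\,(L')^3}{p^2\delta^3}\Big),\qquad N=O(L),\qquad\log T=O(L'),
\]
which gives the first bound. For fixed $\delta$ and $p$ we have $m=O(1)$ and $J=O(L\log L)$, which gives the second.
\end{proof}

Both lemmas are proved in Appendix~\ref{app:main}; here are the ideas. For Lemma~\ref{lem:leverage}, we repeatedly remove a set of Bob's signals on which one bit from Alice has a uniformly large effect. We choose the set and the bit to maximize that effect times the square root of the set's probability. Maximality prevents any other bit from having a much larger average effect on the set. This applies in particular to the bit that says whether Alice's expectation is high, and that bounds the disagreement.

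For Lemma~\ref{lem:stop}, the first lemma shows that $D_k$ is typically at most $K(\sqrt{V_k}+\eta)$. Whenever $V_k$ is a noticeable fraction of the remaining variation, that variation shrinks by a corresponding factor. This can happen only logarithmically many times before it falls to $\eta^2$.

\section{Results for Other Models of Communication}\label{sec:other}

\subsection{Rare Losses and Inattention}

Theorem~\ref{thm:main} uses a letter that is usually lost. A channel that only occasionally loses messages works too.

\begin{corollary}
Fix $p_0\in(0,1)$ and $\delta\in(0,1/2]$. On every information structure, Alice and Bob can $(\epsilon,\delta)$-agree using a constant number of $p_0$-letters and $\tilde O(\log^2(1/\epsilon))$ bits in total.
\end{corollary}

\begin{proof}
Choose $r$ with $p_0^r\le\delta/2$. Bob sends $r$ independent uniform strings as letters and uses their bitwise sum as the key. If any letter is lost, what Alice receives is independent of the key, and she sets $G=0$. The proof of Theorem~\ref{thm:main} applies with parameters $\delta/2$ and $p=p_0^r$.
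\end{proof}

No loss is needed if Alice is able to leave messages unread.

\begin{corollary}
Fix $\delta\in(0,1/2]$. Suppose that all messages arrive, but that at a scheduled time Alice may privately stop reading Bob's messages while continuing to send her own. Then on every information structure, Alice and Bob can $(\epsilon,\delta)$-agree using $\tilde O(\log^2(1/\epsilon))$ bits.
\end{corollary}

\begin{proof}
Run Protocol~\ref{prot} with parameters $\delta/2$ and $p=\delta/2$, omitting the letter and the encryption. Alice draws $G$ herself, with the same distribution as before. If $G=0$, she stops reading after Step 2. The analysis is unchanged.
\end{proof}

\subsection{The Noiseless Model}

The necessary doubt can also be part of the prior. Let $(X,Y,F)$ be any information structure, and let $O$ be an event that is conditionally independent of $F$ given $(X,Y)$. Suppose that Bob observes $Y$, while Alice observes $(X,Y)$ if $O$ occurs and only $X$ otherwise. Call the resulting structure \emph{$p$-overheard} if $\PP[O\mid X,Y]\ge p$ always.

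\begin{corollary}\label{cor:overheard}
Fix $p>0$ and $\delta\in(0,1/2]$. On every $p$-overheard information structure, Alice and Bob can $(\epsilon,\delta)$-agree in the noiseless model using $\tilde O(\log^2(1/\epsilon))$ bits.
\end{corollary}

\begin{proof}
Let $p'=\min(p,\delta/2)$ and $o=\PP[O\mid X,Y]$. Alice first either \emph{passes} or \emph{declares}. If $O$ does not occur, she passes. If it does, she passes with probability $p'(1-o)/((1-p')o)$, which is at most $1$ because $o\ge p'$.

If she declares, her expectation is $\E[F\mid X,Y]$. She names the cell containing it in a fixed partition of $[0,1]$ into $\lceil1/\epsilon\rceil$ equal intervals. Bob's expectation is then an average of numbers in that interval, so the two are within $\epsilon$.

Conditioned on a pass, $O$ has probability $p'$ and is independent of $(X,Y,F)$. The agents run Protocol~\ref{prot} on the conditioned structure $(X,Y,F)$, with parameters $\delta/2$ and $p'$. The event $O$ takes the place of the letter's arrival. Bob's instructions in Steps 3 and 4 are functions of $Y$ and the transcript, so he does not send them: when $O$ occurs, Alice computes them herself. The proof of Theorem~\ref{thm:main} bounds the failure probability by $\delta/2+p'\le\delta$.
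\end{proof}

\subsection{A Lower Bound}

Aaronson's counting argument \cite{aar05} applies in all of these settings. Up to factors of $\log\log(1/\epsilon)$, our upper bounds are therefore at most the square of the optimum.

\begin{prop}
In each setting above, some information structure requires Alice to send at least $\log_2\frac{1-\delta}{3\epsilon}$ bits for $(\epsilon,\delta)$-agreement.
\end{prop}

\begin{proof}
Let $F=X$ be uniform on the multiples of $3\epsilon$ in $[0,1]$, and let $Y$ be constant. Alice's expectation is always $X$. Fix Bob's coins, which are independent of $X$. If Alice sends $c$ bits, then Bob's expectation has at most $2^c$ possible values. Each is within $\epsilon$ of at most one value of $X$. So the probability of agreement is at most $3\epsilon\cdot2^c$.
\end{proof}

\section{Connections to the Worst-Case Noiseless Problem}\label{sec:discussion}

Our results fall short of a full answer to Aaronson's question, which concerns arbitrary priors and agents who receive and read every message. The proof uses its additional assumption at one point: Bob's instructions in Steps 3 and 4 must not move Alice's expectation. If she could always read them, they would tell her about $Y$, and the number that Bob was aiming for would no longer be hers.

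The results do constrain any polynomial lower bound. Take any proposed family of hard instances, and give Alice a one-in-a-million chance of seeing Bob's signal. By Corollary~\ref{cor:overheard}, the family becomes easy. By Theorem~\ref{thm:main}, it is even enough to give her that chance of seeing polylogarithmically many coin tosses of his, unrelated to anything else. A polynomial lower bound would therefore have to exploit Bob's certainty about what Alice does not know.

Two questions remain. Can Bob make his instructions irrelevant to Alice's expectation without concealing them? And with a lost letter, can the length be reduced to $O(\log(1/\epsilon))$?

\begin{thebibliography}{BEHR26}

\bibitem[Aar05]{aar05} S. Aaronson. The complexity of agreement. \emph{STOC}, 634--643, 2005. arXiv:cs/0406061.

\bibitem[Aum76]{aum76} R. J. Aumann. Agreeing to disagree. \emph{Annals of Statistics} 4(6), 1976.

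\bibitem[BBK07]{bbk07} A. Blume, O. J. Board, and K. Kawamura. Noisy talk. \emph{Theoretical Economics} 2(4), 2007.

\bibitem[BEHR26]{behr26} M. Bedaywi, S. Emmons, N. Haghtalab, and S. Russell. Computationally efficient collaborative communication via regularity-based coarsening. arXiv:2608.05327, 2026.

\bibitem[BG70]{bg70} D. L. Burkholder and R. F. Gundy. Extrapolation and interpolation of quasi-linear operators on martingales. \emph{Acta Mathematica} 124, 1970.

\bibitem[CGGR24]{cggr24} N. Collina, S. Goel, V. Gupta, and A. Roth. Tractable agreement protocols. arXiv:2411.19791, 2024.

\bibitem[GP82]{gp82} J. Geanakoplos and H. Polemarchakis. We can't disagree forever. \emph{Journal of Economic Theory} 28(1), 1982.

\bibitem[Hoe63]{hoe63} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58, 1963.

\bibitem[Hor63]{hor63} M. Horstein. Sequential transmission using noiseless feedback. \emph{IEEE Transactions on Information Theory} 9(3), 1963.

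\bibitem[Kil88]{kil88} J. Kilian. Founding cryptography on oblivious transfer. \emph{STOC}, 1988.

\bibitem[KS22]{ks22} Y. Kong and G. Schoenebeck. False consensus, information theory, and prediction markets. arXiv:2206.02993, 2022.

\bibitem[Mye91]{mye91} R. B. Myerson. \emph{Game Theory: Analysis of Conflict}. Harvard University Press, 1991.

\bibitem[Nik70]{nik70} E. M. Nikishin. Resonance theorems and superlinear operators. \emph{Russian Mathematical Surveys} 25(6), 1970.

\bibitem[Rab81]{rab81} M. O. Rabin. How to exchange secrets with oblivious transfer. Technical Report TR-81, Harvard University, 1981.

\bibitem[Rub89]{rub89} A. Rubinstein. The electronic mail game: strategic behavior under ``almost common knowledge.'' \emph{American Economic Review} 79(3), 1989.

\bibitem[SF11]{sf11} O. Shayevitz and M. Feder. Optimal feedback communication via posterior matching. \emph{IEEE Transactions on Information Theory} 57(3), 2011.

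\bibitem[Sha49]{sha49} C. E. Shannon. Communication theory of secrecy systems. \emph{Bell System Technical Journal} 28(4), 1949.

\end{thebibliography}

\appendix

\section{Details Omitted From Section~\ref{sec:prelims}}\label{app:prelims}

\begin{proof}[Proof of Proposition~\ref{prop:mart}]
(i) The $j$-th increment has conditional variance at least $\frac3{16}\Delta_j^2$. Martingale increments are orthogonal, so $\frac3{16}\E[V]\le\operatorname{Var}(M_\infty)\le\frac14$.

(ii) Hoeffding's lemma \cite{hoe63} states that a mean-zero variable $Z$ confined to an interval of length $\Delta$ has $\E[e^{\xi Z}]\le e^{\xi^2\Delta^2/8}$ for all real $\xi$. Hence
\[
\exp\Big(\xi(M_j-M_0)-\frac{\xi^2}{8}\sum_{i\le j}\Delta_i^2\Big)
\]
is a nonnegative supermartingale, and its limit has mean at most $1$. Apply Markov's inequality with $\xi=\pm4z/s^2$.

(iii) Assume $M_0=0$. Let $\tau$ be the first $j\ge0$ at which $|M_j|\ge a$ or $\Delta_{j+1}\ge8a$, with $\tau=\infty$ if there is none. This is a stopping time, and the stopped martingale is bounded by $9a$ in absolute value. Therefore
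\[
\E[M_\tau]=0\qquad\text{and}\qquad\E\Big[\sum_{j\le\tau}\Delta_j^2\Big]\le\frac{16}3\cdot81a^2=432a^2 .
\]
By the hypothesis and Markov's inequality, $p_\infty:=\PP[\tau=\infty]\le\frac18+\frac{432}{3600}\le\frac14$.

Split the event $\tau<\infty$ according to whether $M_\tau\ge a$, $M_\tau\le-a$, or $|M_\tau|<a$. Call the probabilities $p_+$, $p_-$ and $p_*$. From $\E[M_\tau]=0$ we get $p_-\le9p_++p_*+p_\infty$. The four probabilities sum to $1$, so $10p_++2p_*\ge1-2p_\infty\ge\frac12$.

In the third case, $\Delta_{\tau+1}\ge8a$. With probability at least $1/4$, the next increment is then at least $\Delta_{\tau+1}/4\ge2a$, which takes the martingale above $a$. So the martingale reaches $a$ with probability at least $p_++p_*/4\ge1/20$.
\end{proof}

\section{Details Omitted From Section~\ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:leverage}]
Let $B(y)=\E[F\mid Y=y]$. For a $\{0,1\}$-valued function $h$ of Alice's signal, let $d_h(y)=|\Cov(F,h(X)\mid Y=y)|\le1$. For a set $S$ of Bob's signals, write $P(S)=\PP[Y\in S]$ and let $\one_S$ be the indicator of $Y\in S$.

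Partition $[0,1]$ into $1/\eta$ intervals of length $\eta$. Group Bob's signals into \emph{cells} according to the interval that contains $B(y)$, and process each cell as follows. Over all functions $h$ and all nonempty sets $S$ of signals remaining in the cell, maximize
\[
v=\sqrt{P(S)}\cdot\min_{y\in S}d_h(y).
\]
If $v>\eta^2$, make a maximizing $S$ a \emph{regular class}, assign it the maximizing function $h_S$, remove it, and repeat. If $v\le\eta^2$, make all the remaining signals one \emph{leftover class} $S$, with $h_S=0$. Stop when the cell is empty.

Every regular class has probability greater than $\eta^4$, and there are at most $1/\eta$ leftover classes. So there are at most $2\eta^{-4}$ classes. Bob's message $C$ is the name of his class, which takes $4\ell+1$ bits.

Fix a class $S$, and let $v$ be the maximum at the time $S$ was created. For every $h$ and every $z>0$, the set $\{y\in S:d_h(y)\ge z\}$ is either empty or was a candidate at that time. Its probability is therefore at most $v^2/z^2$. Hence
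\begin{equation}\label{eq:weak}
\E[d_h(Y)\one_S]\le\int_0^\infty\min\{P(S),v^2/z^2\}\,dz=2v\sqrt{P(S)}\qquad\text{for every }h .
\end{equation}

Let $b$ be the left endpoint of the interval of the cell containing $S$. Let $A(x)=\E[F\mid X=x,\,Y\in S]$, and let $h(x)$ be the indicator of $A(x)\ge b$. Abbreviate $A=A(X)$, $B=B(Y)$ and $h=h(X)$. Then
\begin{align*}
\E[|A-b|\one_S]&=\E[(F-b)(2h-1)\one_S]\\
&=\E[(F-B)(2h-1)\one_S]+\E[(B-b)(2h-1)\one_S]\\
&\le2\,\E[d_h(Y)\one_S]+\eta P(S).
\end{align*}
Using \eqref{eq:weak}, and using $|B-b|\le\eta$ on $S$ once more, we obtain
\[
\E[|A-B|\one_S]\le4v\sqrt{P(S)}+2\eta P(S).
\]

If $S$ is regular, then $v=s\sqrt{P(S)}$ with $s=\min_{y\in S}d_{h_S}(y)$. The right side is at most $4(s+\eta)P(S)$, and the denominator in the lemma is at least $s+\eta$ on $S$. So $S$ contributes at most $4P(S)$ to the expectation in the lemma.

If $S$ is a leftover class, then $v\le\eta^2$ and the denominator is $\eta$. So $S$ contributes at most $4\eta+2P(S)$. There are at most $1/\eta$ leftover classes, and the sum of all contributions is at most $4+4=8$.
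\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stop}]
We first show that for every round $k$,
\begin{equation}\label{eq:D}
\PP\big[D_k>K(\sqrt{V_k}+\eta)\big]\le2\alpha .
\end{equation}
By the triangle inequality, $D_k\le\eta+|A_k-B_{k-1}|+|B_k-B_{k-1}|$, where $B_0=\E[F\mid Y]$.

For the middle term, let $d$ be the absolute covariance of $F$ with Alice's first bit in round $k$, given $(Y,H_{k-1})$. By (S2) and (S3), $d\le\sqrt{V_k}$; if Bob already knows that bit, then $d=0$. Alice's own messages do not change her expectation. So Lemma~\ref{lem:leverage}, applied given $H_{k-1}$, yields $\E[\,|A_k-B_{k-1}|/(d+\eta)\,]\le8$. By Markov's inequality, the middle term exceeds $\frac8\alpha(\sqrt{V_k}+\eta)$ with probability at most $\alpha$.

For the last term, put $u=\sqrt{2\ln(2n/\alpha)}\ge1$. Apply Proposition~\ref{prop:mart}(ii) to Bob's martingale during round $k$, for each of the $n$ values $s\in\{\eta,2\eta,4\eta,\dots,1\}$ and with $z=us/2$. Except with probability $2ne^{-u^2/2}=\alpha$, we have $|B_k-B_{k-1}|\le us/2$ for every such $s$ that is at least $\sqrt{V_k}$. If $V_k\le1$, the smallest of these values is at most $2(\sqrt{V_k}+\eta)$, and so
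\[
|B_k-B_{k-1}|\le u(\sqrt{V_k}+\eta).
\]
If $V_k>1$, this inequality is trivial. Since $K=1+8/\alpha+u$, we have proved \eqref{eq:D}.

Next we choose $k$. Put $\gamma=(2K\Lambda)^{-2}$, and let $Q_k=\eta^2+R_k^2$ for $0\le k\le J$. Then $Q_{k-1}=Q_k+V_k$ and $Q_J=\eta^2$. By Jensen's inequality and Proposition~\ref{prop:mart}(i),
\[
\sum_{k=1}^J\E\Big[\ln\Big(1+\frac{V_k}{Q_k}\Big)\Big]=\E\Big[\ln\frac{Q_0}{\eta^2}\Big]\le\ln\frac3{\eta^2}\le2n .
\]
The terms are nonnegative, so one of them is at most $2n/J$. Fix its index $k$. Since $\ln(1+\gamma)\ge\gamma/2$, Markov's inequality gives
\[
\PP[V_k>\gamma Q_k]\le\frac{4n}{\gamma J}\le\alpha .
\]

Outside this event, $\sqrt{V_k}\le\eta+\sqrt\gamma\,R_k$. Combining this with \eqref{eq:D}, we find that except with probability $3\alpha$,
\[
D_k\le2K\eta+K\sqrt\gamma\,R_k\le\frac\epsilon4+\frac{R_k}{2\Lambda}.
\]
If this holds and $D_k>\epsilon/2$, then $R_k/(2\Lambda)\ge D_k-\epsilon/4>D_k/2$. That is, $R_k>\Lambda D_k$, as required.
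\end{proof}

\end{document}
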